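# The dual Smale mean value conjecture in all sufficiently large degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a complex polynomial of degree $n\ge2$ with $P(0)=0$ and $P'(0)\ne0$. Dubinin and Sugawa, and independently Ng, conjectured that $P$ has a critical point $z$ with $|P(z)/z|\ge |P'(0)|/n$. The best general lower bound so far has order $n^{-2}$. We prove the conjecture for all sufficiently large $n$ and determine the cases of equality. In every degree we prove it up to the factor $\sqrt{3/8}>0.61$.

## 1. Introduction

For $P$ as above, put
$$D(P)=\max_{P'(z)=0}\left|\frac{P(z)}{zP'(0)}\right|.$$
Smale [14] deduced from Koebe's theorem that the corresponding minimum is at most $4$. His conjecture that $4$ can be replaced by $1$ was disproved in 2026 (see [1]), and $4$ is optimal [6].

The **dual mean value conjecture** [5] asserts that $D(P)\ge 1/n$. Equality holds for $(1+z)^n-1$. The known general lower bounds are as follows.

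| Lower bound for $D(P)$ | Source |
|---|---|
| $1/(n4^n)$ | Dubinin–Sugawa, 2009 [5] |
| $1/4^n$ | Ng–Zhang, 2016 [13] |
| $1/n^2$ | Dubinin, 2010 [4]; see [9] |
| $(n-\frac12)^{1/n}/n^2$ | Jatar–Ng, 2026 [9] |

The conjecture is known for $n\le7$, the cases $n=5,6,7$ being due to Hinkkanen, Kayumov and Khammatova [8]. It is also known for special classes, including conservative polynomials (Tischler [17]), odd polynomials (Tang [15]) and $k$-symmetric polynomials (Kayumov–Khammatova [10]).

**Theorem 1.** *There is an absolute constant $n_0$ such that every polynomial of degree $n\ge n_0$ with $P(0)=0$ and $P'(0)\neq0$ satisfies*
$$D(P)\ge \frac1n .$$
*Equality holds if and only if $P(z)=A\big((z-z_1)^n-(-z_1)^n\big)$ with $A,z_1\ne0$.*

**Theorem 2.** *In every degree $n\ge2$,*
$$D(P)\ge \sqrt{\tfrac38}\,\frac1n .$$

Theorem 2 improves the bound of [9] for every $n\geq3$. The proof of Theorem 1 uses compactness and gives no value of $n_0$. Thus the exact constant is not established here for $8\le n<n_0$.

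**Method.** Our argument resembles in outline the scheme that Laptev and Sobolev [11], building on Ancona [3], used for Hardy inequalities. They sharpen Koebe's estimate by using information about the complement of the domain, and then transplant the problem to a half-plane, where a sharp inequality is available.

Our domain is a component of $\{|1-P|<1\}$. Its complement contains $\{|1-P|>1\}$, which $P$ maps with degree $n$ onto the exterior of a disc. This gives a sharp Koebe-type estimate (Lemma 3), which is a boundary relative of the Lavrentiev and Lebedev inequalities for non-overlapping domains [12]. The half-plane inequalities are Lemmas 4 and 5. Their proofs use the metric comparison and supporting function methods of Ahlfors [2] and Heins [7]. The passage from compactness to an exact result in high degree is in the spirit of Tao's work on Sendov's conjecture [16]. Only standard complex analysis and potential theory are used without proof.

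## 2. Transplantation to the half-plane

Let $\mathbb H$ be the upper half-plane and let $\rho$ be the distance for the metric $|d\xi|/\operatorname{Im}\xi$. Put
$$\gamma(s)=\log\coth(s/2).$$
This function is a decreasing involution of $(0,\infty)$, with $\gamma'(s)=-1/\sinh s=-\sinh\gamma(s)$. The function $e^s\gamma(s)=2\sum_{j\ge0}e^{-2js}/(2j+1)$ is also decreasing. The Green function of $\mathbb H$ is
$$g_c(\xi)=g(\xi,c)=\gamma(\rho(\xi,c)).$$

The quantity $D(P)$ is invariant under $P(z)\mapsto \alpha P(\beta z)$. Let $f$ be the branch of $P^{-1}$ with $f(0)=0$. Its radius of convergence is finite, and it extends continuously to the closed disc of convergence. At a singular point of the boundary circle, its value is a critical point of $P$. We may therefore assume that
$$P'(0)=1,\qquad f\text{ is holomorphic in }\{|w|<1\},\qquad P'(f(1))=0 .$$

Let $W$ be the component of $\{|1-P|<1\}$ containing $f(\{|w|<1,\ |1-w|<1\})$. It is bounded, simply connected and contains $f(1)$. Its boundary is piecewise analytic, and near $0$ the domain $W$ is one side of an analytic arc.

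Choose a conformal map $\phi:\mathbb H\to W$ with $\phi(\infty)=0$. It extends continuously to $\mathbb R$ without zeros, and is holomorphic near $\infty$ with a simple zero there. Define
$$G=\frac{2i}{P\circ\phi}-i,\qquad B=\frac{G-i}{G+i}=1-P\circ\phi .$$
Then $G$ is a proper self-map of $\mathbb H$ of degree at most $n$, with a simple pole at $\infty$. After precomposing $\phi$ with a dilation,
$$G(\xi)=\xi/n+O(1),\qquad \phi(\xi)=2in/\xi+O(\xi^{-2})\qquad(\xi\to\infty).$$

Let $\mathcal C$ be the multiset of critical points of $G$ in $\mathbb H$. All sums and counts include multiplicity, so $\#\mathcal C\le n-1$. The point $c_1=\phi^{-1}(f(1))$ belongs to $\mathcal C$, and $G(c_1)=i$. For $c\in\mathcal C$ put
$$y_c=\operatorname{Im}c,\qquad b_c=B(c),\qquad a_c=y_c|\phi(c)|^2/n^2 .$$
Since $\phi(c)$ is a critical point of $P$,
$$|1-b_c|^2\,y_c\le (nD(P))^2\,a_c. \tag{1}$$

On $\Omega=\{\omega\in\mathbb H:|\omega+i|>2\}$, the map $G$ has the inverse branch
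$$\chi(\omega)=\phi^{-1}\Big(f\Big(\frac{2i}{\omega+i}\Big)\Big).$$
It satisfies $\chi(\omega)=n\omega+O(1)$, and $\chi(\omega)\to c_1$ as $\omega\to i$. The minimum principle in the half-plane $\operatorname{Im}\omega>1$ gives
$$\operatorname{Im}\chi(\omega)\ge n(\operatorname{Im}\omega-1). \tag{2}$$

Define the *slope* of a function $v$, when the limit exists, by
$$[v]=\lim_{Y\to\infty}\frac{nY}{2}\,v(\chi(iY)).$$
For $c,\omega\in\mathbb H$ we have
$$[g_c]=\operatorname{Im}c,\qquad [g(G,\omega)]=n\operatorname{Im}\omega. \tag{3}$$

## 3. A Koebe-type estimate

Give the Hardy space $H^2(\mathbb H)$ the norm $\|h\|^2=\frac1{4\pi}\int_{\mathbb R}|h|^2dx$.

**Lemma 3.** *We have $\|\phi\|\le n$.*

*Proof.* Let $Q(p)=1/P(1/p)$ and $V=Q^{-1}(\{\operatorname{Re}q<1/2\})$. Then $0\in V$, and $1/p\notin\overline W$ for $p\in V$. For such $p$, the function $h=\phi/(1-p\phi)$ is bounded and holomorphic in $\mathbb H$, and is $O(1/\xi)$ at infinity. Put
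$$I(p)=\int_{\mathbb R}|h|^2dx=\int_{\mathbb R}\frac{dx}{|1/\phi(x)-p|^2}.$$

We first show that $1/I$ is superharmonic in $V$. Since $\partial_ph=h^2$,
$$I_p=\int h|h|^2dx,\qquad I_{p\bar p}=\int|h|^4dx .$$
Cauchy's theorem gives $\int h^2dx=0$, so $\int(\operatorname{Re}(e^{i\theta}h))^2dx=I/2$ for all real $\theta$. Choose $\theta$ with $e^{i\theta}I_p=|I_p|$. By Cauchy–Schwarz,
$$|I_p|^2=\Big(\int \operatorname{Re}(e^{i\theta}h)\,|h|^2dx\Big)^2\le \tfrac12 I\,I_{p\bar p}.$$
Hence $(1/I)_{p\bar p}=(2|I_p|^2-II_{p\bar p})/I^3\le0$.

Next, $|1/\phi(x)+ix/(2n)|\le C$ on $\mathbb R$ for some $C$ depending on $\phi$. If $s=-\operatorname{Re}p>C$, it follows that $I(p)\le(1-C/s)^{-2}\,2\pi n/s$. Thus, throughout $V$,
$$2\pi n/I(p)\ge-\operatorname{Re}p-2C. \tag{4}$$

On the half-plane $\operatorname{Re}q<1/2$, define
$$\Psi(q)=\sum_{Q(p)=q}\frac{2\pi n}{I(p)},$$
with multiplicities. This function is positive and continuous. It is superharmonic off the finitely many critical values of $Q$, and hence everywhere.

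For large $|q|$, one of the preimages is $p=1/f(1/q)=q+O(1)$. By (4), the superharmonic function $\Psi(q)-(1/2-\operatorname{Re}q)$ is bounded below. Its lower limits on the boundary line are nonnegative. By the Phragmén–Lindelöf principle, it is nonnegative.

The only preimage of $q=0$ is $p=0$, with multiplicity $n$. Therefore $2\pi n^2/I(0)\ge1/2$, which is the assertion. ∎

The normalized reproducing kernels of $H^2(\mathbb H)$ are $e_c(\xi)=2i\sqrt{\operatorname{Im}c}/(\xi-\bar c)$. Lemma 3 gives $|\phi(\xi)|^2\operatorname{Im}\xi\le n^2$. More precisely, $\phi/n$ has norm at most one, and
$$a_c=|\langle\phi/n,e_c\rangle|^2\le1,\qquad |\langle e_c,e_{c'}\rangle|=\operatorname{sech}\frac{\rho(c,c')}2. \tag{5}$$
Taking the largest eigenvalue of the Gram matrix of two kernels gives
$$a_c+a_{c'}\le1+\operatorname{sech}\frac{\rho(c,c')}2. \tag{6}$$

## 4. Two inequalities in the half-plane

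Let $d$ be the path distance on $\mathbb H$ for the pulled-back metric $|G'||d\xi|/\operatorname{Im}G$. Put
$$\delta(\xi)=\min_{c\in\mathcal C}d(\xi,c),\qquad \Gamma=\sum_{c\in\mathcal C}g_c,\qquad M=\max_{c\in\mathcal C}g_c,\qquad T=\Gamma+M.$$

**Lemma 4.** *We have $\gamma(\delta)\le T$ on $\mathbb H\setminus\mathcal C$. Consequently,*
$$n\le\sum_{c\in\mathcal C}y_c+\max_{c\in\mathcal C}y_c. \tag{7}$$

*Proof.* Write $y=\operatorname{Im}\xi$ and $\sigma=y|G'|/\operatorname{Im}G$. Off $\mathcal C$,
$$y^2\Delta\log\sigma=\sigma^2-1.$$
Since $G$ is a finite Blaschke product in disc coordinates, $\sigma\to1$ at $\mathbb R\cup\{\infty\}$. For $\alpha>1$, the function
$$\sigma_{c,\alpha}=\frac{\alpha\sinh g_c}{\sinh(\alpha g_c)}$$
is the hyperbolic derivative of $\zeta^\alpha$ in a disc coordinate $\zeta$ centred at $c$. It satisfies the same equation off $c$ and the same boundary condition, and it vanishes to order $\alpha-1$ at $c$.

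Take positive numbers $\theta_c$ with sum one, and set $\sigma_*=\prod_c\sigma_{c,\,1+1/\theta_c}^{\theta_c}$. The arithmetic–geometric mean inequality gives $y^2\Delta\log\sigma_*\ge\sigma_*^2-1$. Thus $\log(\sigma_*/\sigma)$ is subharmonic wherever it is positive, off $\mathcal C$. It is bounded near $\mathcal C$ and tends to zero at the boundary. Hence $\sigma\ge\sigma_*$.

At a given point $\xi\notin\mathcal C$, choose $\theta_c=g_c(\xi)/\Gamma(\xi)$. The function $\ell(s)=(\sinh s)/s$ is increasing and log-convex. At $\xi$ we therefore have
$$\sigma\ge\prod_c\Big(\frac{\ell(g_c)}{\ell(g_c+\Gamma)}\Big)^{\theta_c}\ge\frac{\ell(M)}{\ell(T)}.$$
On the other hand, $T$ is locally Lipschitz off $\mathcal C$, and almost everywhere
$$y|\nabla T|\le\sum_c\sinh g_c+\sinh M\le T\ell(M).$$
It follows that $y|\nabla\gamma(T)|\le\ell(M)/\ell(T)\le\sigma$. Since $\gamma(T)$ tends to zero at $\mathcal C$, integration along paths gives $\gamma(T)\le\delta$. This is equivalent to $\gamma(\delta)\le T$.

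Finally, $\delta(\chi(iY))\le d(\chi(iY),c_1)\le\rho(iY,i)$ for $Y>1$. So $g(iY,i)\le T(\chi(iY))$, and (3) yields (7). ∎

Inequality (1) says little when $b_c$ is close to $1$. We next construct a function that discards such critical points and gives reduced weight to all those with $|b_c|$ close to $1$. Put
$$t(\xi)=e^{-\rho(i,G(\xi))}=\frac{1-|B(\xi)|}{1+|B(\xi)|}.$$
For $L\ge4$, let $H_L=\{\omega\in\mathbb H:|\omega|<L\}$, with hyperbolic distance $\rho_L$. Define
$$\mathcal C_L=\{c\in\mathcal C:G(c)\in H_L\},\qquad t_L(c)=e^{-\rho_L(i,G(c))}\le t(c).$$
For $c\in\mathcal C_L$,
$$|1-b_c|=2/|G(c)+i|\ge1/L. \tag{8}$$

**Lemma 5.** *For each $L\ge4$ there is a continuous subharmonic function $u\ge0$ on $\mathbb H\setminus\mathcal C_L$, tending to zero at $\mathbb R\cup\{\infty\}$, such that:*

1. *$u\le 2\sum_{c\in\mathcal C_L}t_L(c)g_c+O(1)$ near each point of $\mathcal C_L$;*
2. *$u(\chi(\omega))\ge(1-4/L^2)\,g(\omega,i)$ for $\omega\in\Omega$;*
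3. *$u\le\min(1,te^{\delta})\,T$.*

*Proof.* Let $X=G^{-1}(H_L)\subset\mathbb H$. Let $d_L$ be the path distance on $X$ for the pull-back of the hyperbolic metric of $H_L$, with $d_L=\infty$ between different components. Since $G:X\to H_L$ is proper, shortest paths exist within each component. Define
$$u_0(\xi)=\max_{c\in\mathcal C_L}t_L(c)\,\gamma(d_L(\xi,c))\quad(\xi\in X),$$
and $u_0=0$ outside $X$. The inequality $d_L(\xi,c)\ge\rho_L(G(\xi),G(c))$ shows that $u_0$ tends to zero at $\partial X$, including $\infty$. In particular, it is continuous off $\mathcal C_L$.

*Subharmonicity.* The sub-mean inequality is trivial where $u_0=0$. Suppose $\xi\notin\mathcal C_L$, $u_0(\xi)>0$, and $c$ attains the maximum. Let $c'$ be the first critical point on a shortest path from $\xi$ to $c$. We have $t_L(c')\ge t_L(c)e^{-d_L(c,c')}$, and $e^s\gamma(s)$ decreases. So $c'$ also attains the maximum.

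The path from $\xi$ to $c'$ projects to a geodesic segment of $H_L$. The corresponding inverse branch of $G$ extends to a thin sector about this segment, with vertex $G(c')$. Hence $d_L(\cdot,c')=\rho_L(G(\cdot),G(c'))$ near $\xi$. The function $t_L(c')\gamma(d_L(\cdot,c'))$ is therefore harmonic near $\xi$. It lies below $u_0$ and equals $u_0$ at $\xi$, which proves the local sub-mean inequality.

Near a critical point $c$ of multiplicity $j$, we have $u_0=(j+1)t_L(c)g_c+O(1)$. Since $j+1\le2j$, the function $u_0$ has property 1.

*A starlikeness property.* We claim that every $H_L$-geodesic segment from $i$ to a point of $\Omega\cap H_L$ lies in $\Omega$, apart from its initial point.

Use the coordinate $b=(\omega-i)/(\omega+i)$, in which $\Omega=\{|b|<1,\ |1-b|<1\}$. The Green function of $H_L$ with pole $i$ is $g(\omega,i)-g(\omega,iL^2)$. Thus a Riemann map of $H_L$ sending $i$ to $0$ is
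$$F=b\,\frac{1-\lambda b}{\lambda-b},\qquad \lambda=\frac{L^2-1}{L^2+1}\ge\frac{15}{17}.$$
The boundary of $\Omega$ in $H_L$ is the arc $b=1-e^{-i\theta}$, $|\theta|<\pi/3$. For $\theta>0$,
$$\arg F=\frac\pi2-\frac\theta2+\arg\frac{\lambda+(1-\lambda)e^{i\theta}}{1-(1-\lambda)e^{i\theta}}.$$
The derivative of the last term has modulus at most $2/13+2/15<1/2$. So $\arg F$ decreases strictly from $\pi/2$ and stays positive.

By symmetry, the image of the arc lies in the right half-disc and meets each radius at most once, apart from the origin. The radii with $|\arg F|<\pi/2$ start in the image of $\Omega\cap H_L$, and the other radii avoid it. This proves the claim.

Lifting these geodesics by $\chi$, and using $t_L(c_1)=1$, gives
$$u_0(\chi(\omega))\ge g(\omega,i)-g(\omega,iL^2)\qquad(\omega\in\Omega\cap H_L). \tag{9}$$

*Modification near infinity.* For $A>0$,
$$g(\omega,iA)=\operatorname{artanh}\frac{2A\operatorname{Im}\omega}{|\omega|^2+A^2}.$$
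If $|\omega|^2\le3+12/L^4$, then $L^2(|\omega|^2+1)/(|\omega|^2+L^4)\le4/L^2$. Convexity of $\operatorname{artanh}$ on $[0,1)$ gives $g(\omega,iL^2)\le4L^{-2}g(\omega,i)$ for these $\omega$.

Define
$$u=\max\{u_0,\ (1-4/L^2)\,g(G,i)\}\quad\text{on }\chi(\Omega),$$
and $u=u_0$ elsewhere. By (9), this changes $u_0$ only on the set $\chi(\{\omega\in\mathbb H:|\omega|^2\ge3+12/L^4\})$. That set is closed in $\mathbb H$ and contained in the open set $\chi(\Omega)$. Hence $u$ is continuous and subharmonic off $\mathcal C_L$, vanishes at the boundary, and has properties 1 and 2.

Since $\Omega$ is convex in the coordinate $b$, we also have $d(\chi(\omega),c_1)\le\rho(\omega,i)$. Together with $d_L\ge d$, this gives
$$u(\xi)\le\max_{c\in\mathcal C}t(c)\gamma(d(\xi,c)).$$
Now $t(c)\le\min(1,t(\xi)e^{d(\xi,c)})$, and both $\gamma(s)$ and $e^s\gamma(s)$ decrease. Thus $u\le\min(1,te^\delta)\gamma(\delta)$. Lemma 4 gives property 3. ∎

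Let $K$ be a closed hyperbolic disc. For continuous $v$ on $\partial K$, let $H_Kv$ be the harmonic function in $\mathbb H\setminus K$ equal to $v$ on $\partial K$ and to zero on $\mathbb R\cup\{\infty\}$. Its slope is a normal derivative at $\infty$, so
$$[H_Kv]=\int_{\partial K}v\,d\nu_K$$
for a positive measure $\nu_K$ with smooth density.

If $K$ has centre $\xi_0$, then in the coordinate $(\xi-\xi_0)/(\xi-\bar\xi_0)$ the measure $\nu_K/\operatorname{Im}\xi_0$ depends only on the radius of $K$. The maximum principle gives, for $c\notin\partial K$,
$$\int g_c\,d\nu_K\le\operatorname{Im}c,\quad\text{with equality if }c\text{ is inside }K. \tag{10}$$

Suppose that $K_1,\dots,K_N$ are disjoint closed hyperbolic discs with no critical points on their boundaries. We allow $N=0$. Outside the discs, Lemma 5 and the maximum principle give
$$u\le\sum_jH_{K_j}u+2\sum_{c\in\mathcal C_L\setminus\bigcup K_j}t_L(c)g_c.$$
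Using property 2 and taking slopes, we obtain
$$n\Big(1-\frac4{L^2}\Big)\le\sum_j\int u\,d\nu_{K_j}+2\sum_{c\in\mathcal C_L\setminus\bigcup K_j}t_L(c)\,y_c. \tag{11}$$

## 5. Proof of Theorem 2

Take $L=4$ and $N=0$ in (11). This gives
$$\frac{3n}8\le\sum_{c\in\mathcal C_4}t_4(c)y_c.$$
By (1) and (5), it suffices to prove $t_4(c)\le|1-b_c|^2$. Indeed, each of the fewer than $n$ summands is then at most $(nD(P))^2$.

Put $r=|G(c)|$, so that $|1-b_c|^2\ge4/(1+r)^2$. The case $r\le1$ is immediate.

The map $J(\omega)=-1/\omega-\omega/16$ sends $H_4$ conformally onto $\mathbb H$. Hence
$$t_4(c)\le\frac{\operatorname{Im}J(G(c))}{\operatorname{Im}J(i)}\le\frac{16-r^2}{15r}.$$
For $r\ge1$ this is at most $4/(1+r)^2$, because
$$60r-(16-r^2)(1+r)^2=(r-1)\big(r^3+3(r-2)^2+4\big)\ge0.\qquad ∎$$

## 6. Concentration of critical points

From now on we consider a sequence of polynomials with degrees $n\to\infty$ and $D(P)\le1/n$. The sequence index is suppressed. By (1) and (5),
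$$|1-b_c|^2y_c\le a_c\le1\qquad(c\in\mathcal C). \tag{12}$$

**Lemma 6.** *Fix $R>0$. Let $\xi_0\in\mathbb H$ have bounded imaginary part along the sequence, and let $\mathcal A=\{c\in\mathcal C:\rho(c,\xi_0)\le R\}$.*

*(a) If $\liminf\#\mathcal A/n>0$, then every hyperbolic disc of fixed radius about $\xi_0$ has $d$-diameter $O(e^{-\kappa n})$, for some $\kappa>0$ depending on the radius.*

*(b) In all cases, $\sum_{c\in\mathcal A}y_c\le n+O(\log n)$.*

*Proof.* Put $\omega_0=G(\xi_0)$. Regard $E=(G-\omega_0)/(G-\bar\omega_0)$ as a function of a disc coordinate $\zeta$ centred at $\xi_0$. Let $\Pi$ be a Blaschke product with zero multiset $\mathcal A$, so that $|\Pi|=\exp(-\sum_{\mathcal A}g_c)$.

On $|\zeta|=1-1/n$ we have $|E'|\le n$ and $|\Pi|\ge(1-C_R/n)^n$. Since $E'/\Pi$ is holomorphic,
$$|E'(\zeta)|\le Cn|\Pi(\zeta)|\qquad(|\zeta|\le1-1/n), \tag{13}$$
where $C$ depends only on $R$. Under the hypothesis of (a), $\Pi$ is exponentially small on each fixed compact set. Since $|E(\zeta)|\le|\zeta|$, the same holds for the density $2|E'|/(1-|E|^2)$ of $d$. This proves (a).

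For (b), let $\xi$ lie on the circle $\rho(\xi,\xi_0)=2R$. Hyperbolic discs are convex. So for $\xi'$ on the segment from $\xi_0$ to $\xi$, and for $c\in\mathcal A$,
$$\rho(\xi',c)\le\max\{\rho(\xi_0,c),\rho(\xi,c)\}=\rho(\xi,c).$$
Integrating (13) along the segment gives $|E|\le Cn|\Pi|$ on that circle. Equivalently,
$$U:=g(G,\omega_0)\ge\sum_{\mathcal A}g_c-O(\log n)\quad\text{on the circle.} \tag{14}$$

Note that $U=\sum_{G(q)=\omega_0}g_q$. If $n(\operatorname{Im}\omega_0-1)\le e^{2R+1}\operatorname{Im}\xi_0$, put $U_1=U$. Otherwise put $U_1=U-g_q$, where $q=\chi(\omega_0)$. In the second case, (2) gives $\rho(q,\xi_0)>2R+1$, so $g_q\le\gamma(1)$ on the circle.

In both cases $U_1$ is nonnegative, superharmonic and satisfies (14). By (2) and (3), $[U_1]\le n+O(1)$. Outside the circle, the minimum principle gives
$$U_1\ge\sum_{\mathcal A}g_c-O(\log n)\,g_{\xi_0}.$$
Taking slopes proves (b). ∎

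**Proposition 7.** *Let $c_*\in\mathcal C$ maximize $a_c$. Then $a_{c_*}\to1$, $y_{c_*}\to1$ and $b_{c_*}\to0$. Moreover, $n-o(n)$ critical points lie within hyperbolic distance $o(1)$ of $c_*$.*

*Proof.* We first show that
$$\frac1n\sum_{c\in\mathcal C}(1-|b_c|)^3y_c\longrightarrow1. \tag{15}$$
By (12), each summand is at most one. Fix $0<\eta\le1/16$, put $L=2/\sqrt\eta$, and start from an arbitrary subsequence.

*Choice of discs.* Let $\mathcal E=\{c\in\mathcal C_L:y_c>\eta\}$. By (8) and (12), its points satisfy $y_c\le L^2$ and $a_c\ge\eta/L^2$.

By (5), finitely many kernels at points whose mutual distances tend to infinity are asymptotically orthonormal. The corresponding numbers $a_c$ have sum at most $1+o(1)$. So there can be at most $L^2/\eta$ such points in $\mathcal E$.

Select such points successively, passing to subsequences, for as long as some point of $\mathcal E$ is at unbounded distance from those already selected. We obtain $\xi_1,\dots,\xi_N\in\mathcal E$, with $N$ fixed and mutual distances tending to infinity. The discs $K_j$ of some fixed radius $R$ about these points cover $\mathcal E$. Avoiding countably many values of $R$, we arrange that their boundaries contain no critical points. Inequality (11) excludes $N=0$.

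The measures $\nu_{K_j}$ have bounded mass. We can therefore fix $R'>R$ such that
$$\int g_c\,d\nu_{K_j}\le\eta/N\quad\text{whenever }\rho(c,\xi_j)>R'.$$
Let $\mathcal A_j=\{c\in\mathcal C:\rho(c,\xi_j)\le R'\}$. After another extraction, the following limits exist:
$$\alpha_j=\lim\frac{\#\mathcal A_j}n,\qquad \beta_j=\lim\max_{\mathcal A_j}a_c,\qquad s_j=\lim\frac1n\sum_{\mathcal A_j}y_c,\qquad r_j=\lim|B(\xi_j)|.$$
Counting, asymptotic orthogonality and Lemma 6(b) give, respectively,
$$\sum_j\alpha_j\le1,\qquad\sum_j\beta_j\le1,\qquad s_j\le1. \tag{16}$$

*Contribution of each disc.* The integrals $\int g_c^2\,d\nu_{K_j}$ are bounded uniformly in $c$ and $n$. Since $M^2\le\sum g_c^2$, we have $\int M\,d\nu_{K_j}=O(\sqrt n)$. With (10), this gives
$$\limsup\frac1n\int T\,d\nu_{K_j}\le s_j+\eta/N.$$

If $\alpha_j=0$, then $s_j=0$, because the heights $y_c$ are bounded on $\mathcal A_j$. If $\alpha_j>0$, Lemma 6(a) shows that $\delta\to0$ and $|B|\to r_j$ uniformly within distance $R'$ of $\xi_j$. In either case, property 3 of Lemma 5 and (12) give
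$$\limsup\frac1n\int u\,d\nu_{K_j}\le\frac{1-r_j}{1+r_j}s_j+\frac\eta N,\qquad (1-r_j)^2s_j\le\alpha_j\beta_j.$$

The last term of (11) is at most $2\eta n$. Therefore
$$1-4\eta\le\sum_j\frac{1-r_j}{1+r_j}s_j\le\sum_j\frac{\sqrt{s_j}}{1+r_j}\sqrt{\alpha_j\beta_j}.$$
By (16) and Cauchy–Schwarz, some $j$ has $\sqrt{s_j}/(1+r_j)\ge1-4\eta$. For this $j$ we have $s_j\ge1-8\eta$, $r_j\le6\eta$ and $\alpha_j>0$.

Along the extracted subsequence, the left side of (15) thus has lower limit at least $(1-6\eta)^3(1-8\eta)$. Since $\eta$ and the initial subsequence were arbitrary, (15) follows.

*Conclusion.* We have $(1-|b_c|)^3y_c\le(1-|b_c|)a_c\le1$. By (15), there are $n-o(n)$ critical points on which, uniformly, $b_c\to0$, $a_c\to1$ and $y_c\to1$. In particular $a_{c_*}\to1$. By (6), these points lie within distance $o(1)$ of $c_*$. Hence $y_{c_*}\to1$, and $b_{c_*}\to0$ by the Schwarz–Pick lemma. ∎

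## 7. Proof of Theorem 1

The polynomials displayed in Theorem 1 are exactly those with one distinct critical point, and they satisfy $D(P)=1/n$. If the theorem fails, there is therefore a sequence as in Section 6 in which every polynomial has at least two distinct critical points.

Fix $R_0>0$ by $\cosh(R_0/2)=10$. With $c_*$ as in Proposition 7, put
$$\mathcal I=\{c\in\mathcal C:\rho(c,c_*)\le R_0\},\qquad m=n-1-\#\mathcal I,\qquad \varepsilon=1-a_{c_*},\qquad \beta=|b_{c_*}|.$$
Then $m=o(n)$, $\varepsilon\to0$ and $\beta\to0$. By Lemma 6(a):

**(E)** On each hyperbolic disc of fixed radius about $c_*$, both $\delta$ and $B-b_{c_*}$ are exponentially small in $n$.

After passing to a subsequence, one of the following two cases holds throughout.

### Case 1: $m=0$

All $n-1$ critical points, including $c_1$, belong to $\mathcal I$. Put
$$r=\max_{c\in\mathcal C}\tanh\frac{\rho(c,c_1)}2>0.$$
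The function $B$ vanishes at least to second order at $c_1$. By (E), it is exponentially small on the disc of radius $2R_0+1$ about $c_1$. Schwarz's lemma gives $|b_c|\le Ce^{-\kappa n}r^2$ for all $c\in\mathcal C$.

Apply (6) to $c_1$ and a farthest critical point. Their two numbers $a_c$ have sum at most $1+\sqrt{1-r^2}\le2-r^2/2$. Thus (7) and (12) give
$$n\le\frac{n-r^2/2}{(1-Ce^{-\kappa n}r^2)^2}.$$
This implies $r^2/2\le2Cne^{-\kappa n}r^2$, which is impossible for large $n$.

### Case 2: $m\ge1$

Put
$$\Theta=m+n\varepsilon,\qquad L=\sqrt{40n/\Theta},\qquad S=\sum_{c\in\mathcal I}y_c+\max_{c\in\mathcal I}y_c.$$
Then $1\le\Theta=o(n)$, $L\to\infty$, and $\varepsilon L\le\sqrt{40\Theta/n}\to0$. Lemma 6(b) gives
$$S\le n+O(\log n). \tag{17}$$
The component of $\phi/n$ orthogonal to $e_{c_*}$ has norm at most $\sqrt\varepsilon$. Hence (5) gives
$$\sqrt{a_c}\le\operatorname{sech}\frac{\rho(c,c_*)}2+\sqrt\varepsilon. \tag{18}$$

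**Step 1: each critical point outside $\mathcal I$ has small weighted height.** Let $c\in\mathcal C_L\setminus\mathcal I$. By (E), $G\to i$ uniformly within distance $R_0$ of $c_*$. The Schwarz–Pick lemma then gives
$$\rho(i,G(c))\le\rho(c,c_*)-R_0+o(1).$$
Using $\cosh(s+s')\ge\cosh s\cosh s'$ for $s,s'\ge0$, we obtain
$$\frac1{\sqrt{1-|b_c|^2}}=\cosh\frac{\rho(i,G(c))}2\le\Big(\frac1{10}+o(1)\Big)\cosh\frac{\rho(c,c_*)}2.$$
By the definition of $t$ and by (8),
$$\frac{t(c)}{|1-b_c|^2}\le\min\Big\{\frac1{1-|b_c|^2},\,L\Big\}.$$
Combining these bounds with (12) and (18) yields $\sqrt{t(c)y_c}\le\frac1{10}+o(1)+\sqrt{\varepsilon L}$. Thus, uniformly,
$$t_L(c)y_c\le\frac1{100}+o(1)\qquad(c\in\mathcal C_L\setminus\mathcal I). \tag{19}$$

**Step 2: choice of a disc.** We claim that a disc $K$ of sufficiently large fixed radius about $c_*$ satisfies
$$\int\max_{c\in\mathcal I}g_c\,d\nu_K\le\max_{c\in\mathcal I}y_c+\frac1{10}. \tag{20}$$

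Use the coordinate $\zeta=(\xi-c_*)/(\xi-\bar c_*)$ and write $K=\{|\zeta|\le r\}$. Let $\mathcal P(\zeta,e^{i\theta})=(1-|\zeta|^2)/|e^{i\theta}-\zeta|^2$, so that $\operatorname{Im}\xi=y_{c_*}\mathcal P(\zeta,1)$. By (10),
$$\mu_r=\frac{\log(1/r)}{y_{c_*}}\,\nu_K$$
is a probability measure in the angular variable. It depends only on $r$.

As $r\to1$, the Green function with pole $\zeta$, evaluated at $re^{i\theta}$ and divided by $\log(1/r)$, tends to $\mathcal P(\zeta,e^{i\theta})$. The convergence is uniform in $\theta$ and locally uniform in $\zeta$. By the equality in (10), every weak limit of $\mu_r$ has Poisson integral $\mathcal P(\cdot,1)$. Hence $\mu_r$ tends to the unit mass at $1$.

The maxima of the functions $\mathcal P(\zeta,\cdot)$ over finite sets of points with $|\zeta|\le\tanh(R_0/2)$ form a bounded equicontinuous family. Their integrals against $\mu_r$ therefore converge uniformly to their values at $1$. Since $y_{c_*}$ is bounded, (20) follows.

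Fix such a radius, larger than $R_0$, for which $\partial K$ contains no critical point at any term of the sequence. We also have, uniformly,
$$\int g_c\,d\nu_K\le\frac1{100}+o(1)\qquad(c\in\mathcal C\setminus\mathcal I). \tag{21}$$
Indeed, if $\rho(c,c_*)$ exceeds a sufficiently large fixed $R_2$, this holds because $g_c$ is small on $\partial K$. If $R_0<\rho(c,c_*)\le R_2$, then $b_c\to0$ by (E), and (21) follows from (10), (12) and (18).

**Step 3: the contradiction.** Put $t_*=(1-\beta)/(1+\beta)$. On $\partial K$, Lemma 5 and (E) give
$$u\le t_*\big(1+O(e^{-\kappa n})\big)\Big(\sum_{\mathcal I}g_c+\max_{\mathcal I}g_c+2\sum_{\mathcal C\setminus\mathcal I}g_c\Big).$$
There are at most $m$ points in $\mathcal C\setminus\mathcal I$. Apply (11) to the single disc $K$, and use (10), (17) and (19)–(21). This yields
$$n-\frac\Theta{10}\le t_*S+\frac1{10}+\Big(\frac4{100}+o(1)\Big)m .$$
Since $1\le m\le\Theta$, for large $n$ we have
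$$t_*S\ge n-\Theta/4. \tag{22}$$

Together with (17), this gives $\beta\le1-t_*=O((\Theta+\log n)/n)$. Consequently,
$$n\beta^2=O\Big(\frac{\Theta^2+\log^2n}{n}\Big)=o(\Theta). \tag{23}$$

On the other hand, $S$ is a sum of $n-m$ heights of points in $\mathcal I$, and $a_c\le1-\varepsilon$ for every $c$. By (12) and (E),
$$(1-\beta)^2S\le(n-m)(1-\varepsilon)+o(1)=n-\Theta+o(\Theta).$$
Using (23), we conclude that
$$t_*S=\frac{(1-\beta)^2S}{1-\beta^2}\le n-\Theta+o(\Theta).$$
This contradicts (22).

Both cases are impossible, and Theorem 1 is proved. ∎
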